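# Local–global compatibility for multivariable $(\varphi,\mathcal O_K^\times)$-modules, uniformly in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture $D_A(\pi)\cong D_A^\otimes(\bar r_v(1))^{\oplus r}$ of Breuil–Herzig–Hu–Morra–Schraen for semisimple, 12-generic $\bar r_v$, under the usual global hypotheses. There is no condition relating $p$ to $f=[K:\mathbb Q_p]$, and the multiplicity $r$ is arbitrary. Previous results required $p>4f$ and $r=1$.

## 1. Introduction

Let $K/\mathbb Q_p$ be unramified of degree $f\ge2$, let $q=p^f$, and let $\mathbb F\supseteq\mathbb F_q$ be a large finite field. Up to twist, the semisimple representations of $\mathrm{Gal}(\overline K/K)$ that we consider are
$$\bar\rho=\omega_f^{R_0}\mathrm{unr}(\lambda_0)\oplus\mathrm{unr}(\lambda_1)\quad\text{or}\quad\bar\rho=(\mathrm{ind}\,\omega_{2f}^{R_0})\otimes\mathrm{unr}(\lambda),\qquad R_0=\sum_{j=0}^{f-1}(r_j+1)p^j,\tag{1}$$
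with the conventions of [3]. We call $\bar\rho$ *$n$-generic* if $n\le r_j\le p-3-n$ for all $j$, except that for irreducible $\bar\rho$ the condition on $r_0$ is $n+1\le r_0\le p-2-n$.

Breuil, Herzig, Hu, Morra and Schraen attach a module $D_A(\pi)$ to a smooth representation $\pi$ of $\mathrm{GL}_2(K)$ [2], and an étale $(\varphi,\mathcal O_K^\times)$-module $D_A^\otimes(\bar\rho)$ to $\bar\rho$ [3]. They conjecture that these match in the cohomology of Shimura curves [3, Conj. 3.1.2]. The best previous results known to me are the following.

* The conjecture holds in multiplicity one for semisimple, $\max\{12,2f-1\}$-generic $\bar r_v$ [3].
* Y. Wang [8, 9, 10] extended this to non-semisimple $\bar r_v$, again in multiplicity one, with genericity bounds of size $\max\{12,2f+1\}$.
* In higher multiplicity, the rank and the cyclotomic specialization of $D_A(\pi)$ are known in the semisimple case [2]. Bertoletti [5] treats the rank in the non-semisimple case. These results also need genericity of size $2f$.

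All these statements are empty unless $p>4f$.

Our global setting is that of [4, §2.6]. The field $F$ is totally real and unramified at $p$. The Shimura curves $X_V$ come from a quaternion algebra over $F$ split above $p$. We fix $v\mid p$ and put $K=F_v$. The representation $\bar r:\mathrm{Gal}(\overline F/F)\to\mathrm{GL}_2(\mathbb F)$ is absolutely irreducible over $F(\zeta_p)$ and is generic in the sense of [6] at the places above $p$. Its framed deformation ring is formally smooth at each $w\nmid p$ where $\bar r$ or the algebra ramifies. With the level $V^v$ and Serre weights $\sigma_w$ chosen as there, put
$$\pi=\varinjlim_{V_v}\mathrm{Hom}_{\prod_{w\mid p,\,w\ne v}\mathrm{GL}_2(\mathcal O_{F_w})}\Big(\bigotimes_w\sigma_w,\ \mathrm{Hom}_{\mathrm{Gal}(\overline F/F)}\big(\bar r,H^1_{\text{ét}}(X_{V^vV_v,\overline F},\mathbb F)\big)\Big).$$
If $p$ is inert, this is simply the $\bar r$-eigenspace. Assume $\pi\neq0$, and let $r$ be the common multiplicity of the Serre weights in its socle.

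**Theorem A.** *If $\bar r_v$ is semisimple and 12-generic, then $D_A(\pi)$ is an étale $(\varphi,\mathcal O_K^\times)$-module and*
$$D_A(\pi)\cong D_A^\otimes(\bar r_v(1))^{\oplus r}.$$

The genericity condition can be met for every $p\ge29$ and every $f$. By [3, §2.8], it follows that the cyclotomic specialization of $D_A(\pi)$ corresponds to $r$ copies of the tensor induction of $\bar r_v(1)$ throughout this range. Theorem A follows from the local Theorem B below, which also computes $D_A(\pi')$ for every subrepresentation $\pi'\subseteq\pi$. We do not treat non-semisimple $\bar r_v$.

The proof in [3] controls all iterates of $\mathrm{diag}(p,1)$ on a highest weight vector. This uses vectors of depth $f-1$ in a Serre weight, which is the source of the bound $2f$. We use only depth 4 in each direction. That suffices to compute the action of $1+p\mathcal O_K$ on $D_A(\pi)$ to first order. Commutation with this action then determines the leading term of Frobenius, and the leading term determines the module.

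## 2. Notation and the local theorem

From now on $\bar\rho$ is 12-generic and of the form (1). Both functors are compatible with twists [3, §§2.9, 3.1], so this normalization is harmless.

### 2.1. The ring $A$

Indices $j,l$ lie in $\mathbb Z/f$. Let $\epsilon_j$ be the standard basis of $\mathbb Z^f$ and let $\mathbf 1=\sum\epsilon_j$. For $n\in\mathbb Z^f$ put
$$|n|=\sum n_j,\qquad \|n\|=\sum|n_j|,\qquad(\delta n)_j=n_{j+1}.$$
Inequalities between vectors are coordinatewise.

Let $\mathcal K=\mathrm{GL}_2(\mathcal O_K)$. Let $I$, $I_1$, $K_1$ be its Iwahori, pro-$p$ Iwahori and first congruence subgroups, and let $Z_1$ be the centre of $I_1$. Let $H$ be the Teichmüller diagonal torus. Put $t=\mathrm{diag}(p,1)$ and $\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. Define characters of $H$ by $\alpha^n(\mathrm{diag}(a,d))=(a/d)^{\sum n_jp^j}$. Then $\alpha^n=1$ exactly when $n$ lies in the lattice $L$ spanned by the vectors $\ell_j=p\epsilon_{j-1}-\epsilon_j$.

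Identify $\mathcal O_K$ with the upper unipotent subgroup of $\mathcal K$, and write $\tilde x$ for Teichmüller lifts. Then
$$\Lambda=\mathbb F[[\mathcal O_K]]=\mathbb F[[Y_0,\dots,Y_{f-1}]],\qquad Y_j=\sum_{x\in\mathbb F_q^\times}x^{-p^j}[\tilde x].$$
Let $\mathfrak n$ be the maximal ideal of $\Lambda$. The ring $A$ consists of the series $\sum_{n\in\mathbb Z^f}a_nY^n$ having, for each $N$, finitely many terms with $|n|\le N$. We write $\deg$ for the least $|n|$ that occurs, and $A_{\ge N}$ for the elements of degree at least $N$.

The monomial $Y^n$ has $H$-character $\alpha^n$. We have $\varphi(Y^n)=Y^{p\delta n}$, and $tY^n=Y^{p\delta n}t$ for $n\ge0$.

Let $g\in\mathcal O_K^\times$ with $g\equiv1+p\tilde\xi\pmod{p^2}$. From $[\tilde x]\equiv1-\sum_j x^{p^j}Y_j\pmod{\mathfrak n^2}$ we get
$$g(Y_j)\in Y_j+\xi^{p^j}Y_{j-1}^p+\mathfrak n^{p+1}.\tag{2}$$
Hence
$$g(Y^n)/Y^n\equiv1+\eta_\xi(n)\pmod{A_{\ge p}},\qquad\eta_\xi(n)=\sum_jn_j\xi^{p^j}Y^{\ell_j}.\tag{3}$$

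### 2.2. The functor $D_A$

We recall the construction from [2, §3.1] and [3, §§3.1–3.2]. Let $\pi$ be an admissible smooth representation of $\mathrm{GL}_2(K)$ with a central character. The ring $\Lambda$ acts on $\pi^\vee$ by transposition, and $a\in\mathcal O_K^\times$ acts by the contragredient of $\mathrm{diag}(a,1)$. Put $\psi(e)=e\circ t$.

Filter $\pi^\vee$ by the powers of the maximal ideal $\mathfrak m$ of $\mathbb F[[I_1/Z_1]]$, and put $y_j=\mathrm{gr}\,Y_j$. The module $D=D_A(\pi)$ is the completion of $\pi^\vee[1/Y^{\mathbf 1}]$, and $\mathrm{gr}\,D=\mathrm{gr}(\pi^\vee)[1/y^{\mathbf 1}]$. The functor $D_A$ is exact. Let $\iota:\pi^\vee\to D$ be the natural map. There is an $A$-linear, $\mathcal O_K^\times$-equivariant map
$$\beta:D\to A\otimes_{\varphi,A}D,\qquad\beta(\iota e)=\sum_{x\in\mathbb F_q}[\tilde x]\otimes\iota\psi([-\tilde x]e).\tag{4}$$
When $\beta$ is bijective, its inverse defines the étale Frobenius.

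We use one consequence of the structure of $\mathrm{gr}\,\mathbb F[[I_1/Z_1]]$ [1, §5.3]. This ring is spanned by ordered monomials with the $y_j$ on the left, and the remaining generators lift to the augmentation ideal of the lower triangular subgroup of $I_1$. So if $u\in\pi$ is fixed by that subgroup, then
$$\mathfrak m^Nu=\mathfrak n^Nu\qquad(N\ge0).\tag{5}$$

### 2.3. Serre weights

The Serre weights of $\bar\rho$ are the $\sigma_J$, for $J\subseteq\mathbb Z/f$, indexed as in [3, §3.4]. Define the *type* of $J$ at $j$ to be $(1_J(j-1),1_J(j))$. There is one *special* position, namely $j=0$ for irreducible $\bar\rho$. There the type is $(1-1_J(f-1),1_J(0))$. The following table defines vectors $s_J,w_J,h_J\in\mathbb Z^f$ by giving their $j$-th coordinates.

| type | $(s,w,h)$, ordinary position | $(s,w,h)$, special position |
|---|---|---|
| $(0,0)$ | $(r_j,\ 0,\ 0)$ | $(r_0-1,\ 0,\ 0)$ |
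| $(1,0)$ | $(r_j+1,\ -1,\ p-2-r_j)$ | $(r_0,\ 0,\ p-1-r_0)$ |
| $(0,1)$ | $(p-2-r_j,\ r_j+1,\ r_j+1)$ | $(p-1-r_0,\ r_0,\ r_0)$ |
| $(1,1)$ | $(p-3-r_j,\ r_j+1,\ 0)$ | $(p-2-r_0,\ r_0+1,\ 0)$ |

The weight $\sigma_J$ has symmetric power exponents (*digits*) $s_J$, all in $[12,p-14]$. Its highest weight is $\chi_J=\chi_\emptyset\alpha^{-w_J}$, where $\chi_\emptyset(\mathrm{diag}(a,d))=a^{\sum r_jp^j}$.

Define $\delta J$ by $j\in\delta J\iff j+1\in J$, except that for irreducible $\bar\rho$ we put $f-1\in\delta J\iff0\notin J$.

Our first hypothesis involves the representation $D_0(\bar\rho)$ of Breuil–Paškūnas [6].

**(H1)** $\pi^{K_1}\cong D_0(\bar\rho)^{\oplus r}$ as a representation of $\mathcal K$, for some $r\ge1$.

Then $\mathrm{soc}_{\mathcal K}\pi=\bigoplus_J\sigma_J^{\oplus r}$. Write $V=(\mathrm{soc}_{\mathcal K}\pi)^{I_1}=\bigoplus_JV_J$. Here $V_J$ is the full $\chi_J$-eigenspace of $\pi^{I_1}$.

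Fix $J$, and put $s=s_J$ and $M=J\,\triangle\,\delta J$. We need four standard facts.

**(R1)** Let $\omega\mapsto\sigma(\omega)$ be the extension graph centred at $\sigma_J$ [1, §2.4]. The $j$-th digit of $\sigma(\omega)$ is $s_j+\omega_j$ if $\omega_{j+1}$ is even, and $p-2-s_j-\omega_j$ otherwise. Every $\sigma_{J'}$ is some $\sigma(\omega)$ with $\omega\in\{0,\pm1\}^f$. For $\omega\in[-9,1]^f$ the $\sigma(\omega)$ are pairwise distinct, and
$$\mathrm{Ext}^1_{\mathcal K/Z_1}(\sigma(\omega),\sigma(\omega'))\ne0\ \Longrightarrow\ \omega-\omega'\in\{0,\pm\epsilon_l,\pm2\epsilon_l\}\text{ for some }l.$$
Indeed, extensions over $\mathrm{GL}_2(\mathbb F_q)$ require $\omega-\omega'=\pm\epsilon_l$ [1, §2.4]. The remaining term in inflation–restriction involves $H^1(K_1/Z_1,\sigma(\omega'))=\bigoplus_l\sigma(\omega')\otimes(\mathrm{Sym}^2\otimes\det^{-1})^{\mathrm{Fr}^l}$ [6, §5]. Its constituents are $\sigma(\omega')$ and the $\sigma(\omega'\pm2\epsilon_l)$.

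**(R2)** For $0\le i\le4\cdot\mathbf 1$, the representation $\mathrm{Ind}_I^{\mathcal K}$ of the $\Pi$-conjugate of $\chi_J\alpha^{-i}$ is multiplicity free, with constituents
$$\tau(i,T)=\sigma\Big(-2i-\sum_{j\in T}\epsilon_{j+1}\Big),\qquad T\subseteq\mathbb Z/f.$$
Its subrepresentations correspond to the families of sets $T$ closed under taking subsets [6, §2]. The highest weight of $\tau(i,T)$ is $\chi_J\alpha^{\gamma(i,T)-i}$, where
$$\gamma(i,T)_l=\begin{cases}p-2-s_l+2i_l+1_T(l-1)&l\in T,\\p-1&l\notin T.\end{cases}$$
The digits of $\tau(i,T)$ are at most $\gamma(i,T)$. So all its $H$-characters have the form $\chi_J\alpha^{k-i}$ with $0\le k\le\gamma(i,T)$.

**(R3)** Let $0\ne v\in V_J$. The $\mathcal K$-representation generated by $\Pi v$ has constituents $\tau(0,T)$ for $T\supseteq M$. Put $\gamma=\gamma(0,M)=(p-1)\mathbf 1-h_{\delta J}$. Then
$$Sv:=Y^\gamma tv$$
is a nonzero element of $V_{\delta J}$. These statements concern only $D_0(\bar\rho)$; see [6, Lemma 2.7 and the proof of Lemma 19.5], recalled in [3, §3.4]. Thus $S$ is an automorphism of $V$, and $\chi_{\delta J}=\chi_J\alpha^{-h_{\delta J}}$.

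**(R4)** The Serre weight generated by $v$ has a basis $v^{(i)}$, $0\le i\le s$, with $H$-characters $\chi_J\alpha^{-i}$ and $v^{(0)}=v$. It satisfies $Y_jv^{(i)}=v^{(i-\epsilon_j)}$, read as zero if $i_j=0$ [2, §3.2.2].

### 2.4. The local theorem

The space $V^\vee$ is a sum of $H$-eigenspaces of $\mathrm{gr}^0(\pi^\vee)$. The remaining hypotheses are as follows.

**(H2)** The natural map $\mathbb F[y_0,\dots,y_{f-1}]\otimes V^\vee\to\mathrm{gr}(\pi^\vee)/\sum_j\ker(y_j)$ is bijective.

**(H3)** If the $\delta$-orbit of $J$ has length $d$, then $S^d$ acts on $V_J$ by the scalar $(-1)^{d(f-1)}c_J$, where
$$c_J=\begin{cases}(-\det\bar\rho(p))^{d/2}&\bar\rho\text{ irreducible},\\ \lambda_0^{(f-\#J)d/f}\lambda_1^{\#J\,d/f}&\bar\rho\text{ reducible}.\end{cases}$$

Section 9 explains why (H1)–(H3) hold globally. They also hold under the hypotheses of the local theorem of [3], by [3, §3.4 and the proof of Lemma 3.7.2].

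Let $V'=\bigoplus V'_J\subseteq V$ be $S$-stable. Choose a basis $(v_b)$ of $V'$ with $v_b\in V'_{J(b)}$, and let $(v_b^*)$ be the dual basis. Write $h_b=h_{J(b)}$, $\chi_b=\chi_{J(b)}$, and so on. Let $\mathcal M(V')$ be the free $A$-module on symbols $E_b$, with
$$\beta(E_b)=\sum_{b'}(B_0)_{bb'}\otimes E_{b'},\qquad(B_0)_{bb'}=(-1)^{f-1}\langle Sv_{b'},v_b^*\rangle Y^{h_b}.\tag{6}$$
For $x\in\mathbb F_q^\times$ and $g\in1+p\mathcal O_K$, put
$$\tilde x(E_b)=\chi_b(\mathrm{diag}(\tilde x,1))^{-1}E_b,\qquad g(E_b)=\prod_{n\ge0}\varphi^n\!\left(\frac{g(Y^{h_{\delta^{-n}J(b)}})}{Y^{h_{\delta^{-n}J(b)}}}\right)E_b.\tag{7}$$
This defines an étale $(\varphi,\mathcal O_K^\times)$-module, independent of the basis.

**Theorem B.** *Let $\pi$ satisfy (H1) and (H2).*

1. *The map $\beta$ is bijective, and $D_A(\pi)\cong\mathcal M(V)$.*
2. *For every subrepresentation $\pi'\subseteq\pi$, we have $D_A(\pi')\cong\mathcal M(V\cap\pi')$.*
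3. *If (H3) also holds, then $D_A(\pi)\cong D_A^\otimes(\bar\rho^\vee(1))^{\oplus r}$.*

For the proof, fix a basis $(v_b)$ of $V$ as above. Lift each $v_b^*$ to an $H$-eigenvector $e_b\in\pi^\vee$ of character $\chi_b^{-1}$.

## 3. A cone

Let $C=\{n\in\mathbb Z^f:\|n\|\le3|n|\}$. This is a monoid containing $\mathbb Z_{\ge0}^f$. It has finitely many elements of each degree, and only $0$ has degree $0$. Every $n\in C$ satisfies $n_j\le2|n|$.

The series supported on $C$ form a closed local subring $A^+\subset A$. It is stable under $\varphi$ and, by (2), under $\mathcal O_K^\times$. A similar ring appears in [3, §3.3].

**Lemma 3.1.** *The $\iota(e_b)$ form an $A$-basis of $D$. In this basis, elements of $\iota(\mathfrak m^N\pi^\vee)$ have coordinates in $A^+\cap A_{\ge N}$.*

*Proof.* By (H2), $\mathrm{gr}\,D$ is free over $\mathrm{gr}\,A$ on the classes of the $\iota(e_b)$. Since $D$ is complete, it is filtered free on these elements. This proves everything except membership in $A^+$.

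Hypothesis (H2) also gives
$$\mathfrak m^N\pi^\vee=\sum_{b,\ k\ge0,\ |k|=N}\mathbb F\,Y^ke_b+\sum_j\{e\in\mathfrak m^N\pi^\vee:Y_je\in\mathfrak m^{N+2}\pi^\vee\}.\tag{8}$$
Apply this successively for $N=0,2,\dots,2n-2$. Any element of $\iota(\pi^\vee)$ becomes a combination of terms $Y^{k-k'}\iota(e_b)$, with $k,k'\ge0$ and $|k|=2|k'|$, plus a remainder in $\sum_{k'\geq 0,\,|k'|=n}Y^{-k'}\iota(\mathfrak m^{2n}\pi^\vee)$. Each exponent $k-k'$ lies in $C$, and the remainder has degree at least $n$. Let $n\to\infty$. ∎

Define real numbers
$$\theta_J=-\sum_{n\ge1}p^{-n}|h_{\delta^nJ}|,\qquad\text{so that}\qquad\theta_{\delta J}=p\theta_J+|h_{\delta J}|.\tag{9}$$

**Lemma 3.2.** *Let $d=\#(J\triangle J')$, and let $n\in C$ satisfy $\alpha^n=\chi_{J'}/\chi_J$. Then $|n|\ge4d$, and*
$$|n|+\theta_{J'}-\theta_J\ge|n|/2.$$

*Proof.* The coordinate $h_{J,j}\in[0,p-1]$ depends only on $J\cap\{j-1,j\}$, and $\delta$ preserves the size of symmetric differences. Hence $|\theta_J-\theta_{J'}|\le2d$. Put $w=w_J-w_{J'}$, so that $n\in w+L$. It now suffices to show that $\|n'\|\ge12d$ for every $n'\in w+L$.

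By the table, $13\le|w_j|\le p-13$ for $j\in J\triangle J'$, and $|w_j|\le1$ otherwise. Choose $n'=w+\sum m_j\ell_j$ with $\|n'\|$ minimal. Then $|n'_j|\le(p+1)/2$, since otherwise adding $\pm\ell_{j+1}$ would decrease the norm. Therefore
$$(p-1)\max_j|m_j|\le\max_j|pm_{j+1}-m_j|=\max_j|n'_j-w_j|<2(p-1),$$
so $|m_j|\le1$ for all $j$. For $j\in J\triangle J'$, the congruence $n'_j\equiv w_j-m_j\pmod p$ now forces $|n'_j|\ge12$. ∎

Call a matrix $X=(X_{bb'})$ over $A$ *homogeneous* if each $X_{bb'}$ involves only monomials of character $\chi_{b'}/\chi_b$. Put
$$\nu(X)=\min_{b,b'}(\deg X_{bb'}+\theta_{b'}-\theta_b),\qquad\nu'(X)=\min_{b,b'}(\deg X_{bb'}+p\theta_{b'}-\theta_b).$$
Then
$$\nu(XX')\ge\nu(X)+\nu(X'),\qquad\nu'(XB\varphi(X'))\ge\nu(X)+\nu'(B)+p\nu(X').$$
Lemma 3.2 gives the following estimate, which does not involve $f$:
$$X\text{ homogeneous with entries in }A^+\cap A_{\ge N}\ \Longrightarrow\ \nu(X)\ge N/2.\tag{10}$$

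## 4. A vanishing result in depth four

Step 1 below uses the idea of [2, §3.2.3]; see also [8].

**Proposition 4.1.** *Let $0\neq v\in V_J$, $0\le i\le4\cdot\mathbf 1$ and $0\le k\le(p-1)\mathbf 1$. Suppose $Y^ktv^{(i)}\ne0$, and put $n=p\delta i+\gamma-k$. Then $n\in C$, and $n_j\le|n|+10$ for all $j$.*

*Proof.* Let $W$ be the $I$-representation spanned by the $v^{(i')}$ with $0\le i'\le i$, and let $X=\mathrm{Ind}_I^{\mathcal K}(\Pi W)$. The image $\overline X$ of the natural map $X\to\pi$ contains $Y^ktv^{(i)}$.

The representation $X$ has a filtration whose layers are the principal series of (R2), one for each $i'\le i$, starting with $i'=0$. By (R1), its constituents $\tau(i',T)$ are distinct.

*Step 1. If $j\in M$ and $i_{j+1}=0$, then every constituent $\tau(i',T)$ of $\overline X$ has $j\in T$.*

Call $\tau(i',T)$ *even* if $j\notin T$ and *odd* otherwise. Its graph coordinate $\omega_{j+1}$ is $0$ or $-1$ respectively. By (R1), an even and an odd constituent can have a nonsplit extension only if all their other coordinates agree. In that case they lie in the same layer.

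We claim that $X$ has a subrepresentation $X^{\rm ev}$ whose constituents are exactly the even ones. Each layer has such a subrepresentation by (R2). Suppose it has been constructed for a step $X'$ of the filtration. The extension of the even part of the next layer by $X'/X'^{\rm ev}$ splits, by the vanishing just noted. This constructs it for the next step and proves the claim.

By (R3), the intersection of $X^{\rm ev}$ with the layer $i'=0$ maps to zero in $\pi$. Each other constituent of $X^{\rm ev}$ has a graph coordinate at most $-2$, so it does not occur in $\mathrm{soc}_{\mathcal K}\pi$. Hence $X^{\rm ev}$ maps to zero, which proves Step 1.

*Step 2. The case $k\ne(p-1)\mathbf 1$.*

The character $\chi_J\alpha^{k-i}$ occurs in some constituent $\tau(i',T)$ of $\overline X$. By (R2) there are $0\le k'\le\gamma(i',T)$ and integers $m_l$ with
$$k'+i-i'-k=\sum_lm_l\ell_l.$$
Thus $-(p-1)\le pm_{l+1}-m_l\le p+3$. Looking at the largest and smallest $m_l$ gives $|m_l|\le1$. If $m_{l+1}=-1$, then $m_l=-1$. In that case all the $m_l$ equal $-1$, which forces the excluded value $k=(p-1)\mathbf 1$. Hence every $m_l$ lies in $\{0,1\}$.

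Put $T'=T\setminus M$. We have
$$\gamma_l-\gamma(i',T)_l\ \ge\ s_l1_{T'}(l)-1_{T'}(l-1)-2i'_l-(s_l+1)i_{l+1}.$$
This is immediate from the definition of $\gamma(\cdot,\cdot)$ unless $l\in M\setminus T$. In that case it holds because $i_{l+1}\ge1$, by Step 1.

Substituting into $n=\sum m_l\ell_l+p\delta i-(i-i')+\gamma-k'$ gives
$$n\ \ge\ \delta i+\sum_l(x_l\epsilon_l-x'_l\epsilon_{l+1}),\tag{11}$$
where
$$x_l=pm_{l+1}+(p-2-s_l)i_{l+1}+s_l1_{T'}(l),\qquad x'_l=m_{l+1}+2i_{l+1}+1_{T'}(l).$$
Here $x_l\ge2x'_l$ and $0\le x'_l\le10$. So each $x_l\epsilon_l-x'_l\epsilon_{l+1}$ lies in $C$, and therefore $n\in C$. Also
$$|n|-n_j\ge\sum_{l\ne j}x_l-\sum_lx'_l\ge-x'_j\ge-10.$$
Neither conclusion uses the term $\delta i$ in (11).

*Step 3. The case $k=(p-1)\mathbf 1$.*

If $i=0$, then $Y^{k-\gamma}Sv\ne0$. Since $Sv$ is $I_1$-invariant, $k=\gamma$ and $n=0$.

If $i\ne0$, choose $l$ with $i_{l+1}\ge1$ and apply Step 2 to $k-\epsilon_l$. This gives (11) for $n+\epsilon_l$. As $\delta i\ge\epsilon_l$, the inequality holds for $n$ with the term $\delta i$ omitted, and we conclude as before. ∎

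## 5. The action of $1+p\mathcal O_K$ to first order

For each $b$ put
$$u_b=t\,(S^{-1}v_b)^{(4\cdot\mathbf 1)},\qquad a_b=(5p-1)\mathbf 1-h_b.$$
Then $Y^{a_b}u_b=v_b$ and $a_b\ge(4p+12)\mathbf 1$. Since $u_b\in t\pi^{K_1}$, it is fixed by the lower triangular subgroup of $I_1$.

For $n\le a_b$, write $a_b-n=k+p\delta i'$ with $0\le k\le(p-1)\mathbf 1$. By (R4), the vector $Y^{a_b-n}u_b$ is either zero or equal to $Y^kt(S^{-1}v_b)^{(i)}$ with $i=4\cdot\mathbf 1-i'\ge0$. So Proposition 4.1 says that
$$Y^{a_b-n}u_b\ne0\ \Longrightarrow\ n\in C\ \text{ and }\ n_j\le|n|+10\text{ for all }j.\tag{12}$$

For $e\in\pi^\vee$ define the finite sum
$$\Theta_b(e)=\sum_{n\le a_b}\langle Y^{a_b-n}u_b,e\rangle Y^n\in A^+.$$
Its constant term is $\langle v_b,e\rangle$. These maps are truncations of the functionals of [3, §3.7].

**Lemma 5.1.**

(a) $\Theta_b(\mathfrak m^N\pi^\vee)\subseteq A_{\ge N}$.

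(b) $\Theta_b(Y_je)\equiv Y_j\Theta_b(e)\pmod{A_{\ge4p}}$.

(c) *For $g\equiv1+p\tilde\xi\pmod{p^2}$ there is $\kappa_b\in A^+$, with $\kappa_b\equiv1+\eta_\xi(h_b)\pmod{A_{\ge p}}$, such that for all $e$,*
$$\Theta_b(ge)\equiv\kappa_b\,g(\Theta_b(e))\pmod{A_{\ge2p}}.$$

*Proof.* We drop the index $b$.

(a) Let $|n|<N$. By (5), $\mathfrak m^NY^{a-n}u\subseteq\mathfrak n^{|a|+1}u$, and this is zero by (12).

(b) The difference of the two sides involves only monomials $Y^{n+\epsilon_j}$ with $n_j=a_j$ and $Y^{a-n}u\ne0$. These have degree greater than $4p$, by (12).

(c) Let $\mathrm{Res}$ denote the coefficient of $Y^{-\mathbf 1}$, and put $\mathrm{Jac}=\det(\partial g(Y_j)/\partial Y_l)$. By (2), $\mathrm{Jac}\in1+\mathfrak n^p$. We use Jacobi's residue formula
$$\mathrm{Res}(g(P)\,\mathrm{Jac})=\mathrm{Res}(P)\qquad(P\in A).$$

To recall its proof, reduce to $P=Y^n$. The formula is then a polynomial identity over $\mathbb Z$ in the coefficients of the $g(Y_j)/Y_j$, so it can be checked in characteristic zero. There $g(Y^n\,dY_0\wedge\dots\wedge dY_{f-1})$ is exact if $n\ne-\mathbf 1$. If $n=-\mathbf 1$, it differs from $\bigwedge dY_j/Y_j$ by an exact form. Exact forms have residue zero.

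For $P\in\Lambda$ we have $\langle Pu,e\rangle=\mathrm{Res}(PY^{-a-\mathbf 1}\Theta(e))$. Since $g$ fixes $u$,
$$\langle Pu,ge\rangle=\langle g^{-1}(P)u,e\rangle=\mathrm{Res}\big(PY^{-a-\mathbf 1}\kappa\,g(\Theta(e))\big),\qquad\kappa=\frac{g(Y^{-a-\mathbf 1})}{Y^{-a-\mathbf 1}}\,\mathrm{Jac}.$$
Thus $\Theta(ge)$ and $\kappa\,g(\Theta(e))$ have the same coefficient at every $n\le a$. Both lie in $A^+$, and any $n\in C$ with $n\not\le a$ has $|n|>2p$. Finally $-a-\mathbf 1\equiv h\pmod p$, so (3) gives the congruence for $\kappa$. ∎

The matrix $U$ with $U_{bb'}=\Theta_{b'}(e_b)$ is homogeneous, has entries in $A^+$, and has constant term $1$. By (10), $\nu(U^{\pm1}-1)>0$.

Define a new basis of $D$ by $\iota(e_b)=\sum_{b'}U_{bb'}e'_{b'}$. Each $e'_b$ has character $\chi_b^{-1}$, and Lemma 3.1 holds in this basis too. For $x\in D$ write $x=\sum x_be'_b$.

**Proposition 5.2.** *For all $e\in\pi^\vee$,*
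$$\iota(e)_b\equiv\Theta_b(e)\pmod{A_{\ge2p}}.\tag{13}$$
*If $g\equiv1+p\tilde\xi\pmod{p^2}$ and $g(e'_b)=\sum_{b'} G_{bb'}e'_{b'}$, then*
$$\nu\big(G-1-\mathrm{diag}(\eta_\xi(h_b))\big)\ge p.\tag{14}$$

*Proof.* Fix $b$ and put $\Delta(e)=\iota(e)_b-\Theta_b(e)$. By construction and Lemmas 3.1 and 5.1,
$$\Delta(e_{b'})=0,\qquad\Delta(\mathfrak m^N\pi^\vee)\subseteq A_{\ge N},\qquad\Delta(Y_je)\equiv Y_j\Delta(e)\pmod{A_{\ge4p}}.$$
In particular $\Delta(Y^ke_{b'})\in A_{\ge4p}$ for all $k\ge0$.

We show by descending induction that $\Delta(\mathfrak m^{2n}\pi^\vee)\subseteq A_{\ge2p+n}$ for $0\le n\le2p$. The case $n=2p$ is clear. For $n<2p$, by (8) we need only treat $e$ with $Y_je\in\mathfrak m^{2n+2}\pi^\vee$. For such $e$ we have $Y_j\Delta(e)\in A_{\ge2p+n+1}$, as required. The case $n=0$ is (13).

Apply (13) and Lemma 5.1(c) to the elements $ge_b$. This gives
$$g(U)G\equiv g(U)\,\mathrm{diag}(\kappa_b)\pmod{A_{\ge2p}}.$$
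So $G-\mathrm{diag}(\kappa_b)$ has entries in $A_{\ge2p}$. They lie in $A^+$ by Lemma 3.1. The matrix is homogeneous because $g$ commutes with $H$. By (10) it has $\nu\ge p$, and (14) follows. ∎

## 6. Frobenius

Write $\beta(e'_b)=\sum_{b'}B_{bb'}\otimes e'_{b'}$. The matrix $B$ is homogeneous, and equivariance of $\beta$ gives
$$GB=g(B)\varphi(G).\tag{15}$$
Call $|n|+p\theta_{b'}-\theta_b$ the *value* of a monomial $Y^n$ in position $(b,b')$. Thus $\nu'$ is the least value that occurs. By (9), every monomial of $B_0$ has value $0$.

**Proposition 6.1.** $\nu'(B-B_0)>0$.

*Proof.* Put $B^\flat=UB$, so that $\beta(\iota e_b)=\sum B^\flat_{bb'}\otimes e'_{b'}$. Since $\nu(U-1)>0$, the matrices $B$ and $B^\flat$ have the same terms of least value.

*The support of $B^\flat$.* By (4) and Lemma 3.1, its entries lie in $\Lambda\cdot\varphi(A^+)$. So every exponent that occurs has the form
$$k+p\delta i,\qquad0\le k\le(p-1)\mathbf 1,\quad i\in C.\tag{16}$$

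*The terms with $i=0$.* By (13), the constant term of $\iota(e)_{b'}$ is $\langle v_{b'},e\rangle$. So the terms of $B^\flat_{bb'}$ with $i=0$ are given by
$$\sum_{x\in\mathbb F_q}[x]\,\langle[-x]tv_{b'},e_b\rangle\ \in\ \mathbb F[\mathbb F_q]=\Lambda/(Y_0^p,\dots,Y_{f-1}^p).$$
In this ring $\sum_x[x]=(-1)^{f-1}Y^{(p-1)\mathbf 1}$ [3, §3.3]. The homomorphism $[x]\mapsto[x]\otimes[-x]$ sends $Y_j$ to $Y_j\otimes1-1\otimes Y_j$ plus terms of higher degree. Hence
$$\sum_x[x]\otimes[-x]=(-1)^{f-1}\sum_{0\le k\le(p-1)\mathbf 1}Y^{(p-1)\mathbf 1-k}\otimes Y^k+(\text{terms of higher total degree}).$$
By Proposition 4.1 with $i=0$, we have $Y^ktv_{b'}=0$ whenever $|k|>|\gamma|$, where $\gamma$ is the vector attached to $J(b')$. It follows that, if $J(b)=\delta J(b')$, the coefficient of $Y^{h_b}$ in $B^\flat_{bb'}$ is $(-1)^{f-1}\langle Sv_{b'},e_b\rangle$. This is its coefficient in $B_0$. In particular $B\ne0$, and $m:=\nu'(B)\le0$.

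*The terms of least value.* By (14) and (15),
$$\nu'\big(g(B)-B-\mathrm{diag}(\eta_\xi(h_b))B\big)\ge m+p.$$
Let $\sum_nz_nY^n$ be the part of $B_{bb'}$ of value $m$. Using (3) to extract the terms of value $m+p-1$, we get
$$\sum_j\xi^{p^j}Y^{\ell_j}\sum_n(n_j-h_{b,j})z_nY^n=0\qquad\text{for all }\xi\in\mathbb F_q.$$
The functions $\xi\mapsto\xi^{p^j}$ are linearly independent. So $z_n\ne0$ implies $n\equiv h_b\pmod p$. By (16), $n=h_b+p\delta i$ with $i\in C$.

Put $J=\delta^{-1}J(b)$. Homogeneity and (R3) give $\alpha^i=\chi_{b'}/\chi_J$. By (9) and Lemma 3.2,
$$0\ge m=p(|i|+\theta_{b'}-\theta_J)\ge p|i|/2.$$
Hence $i=0$ and $m=0$. Lemma 3.2 then gives $J(b')=J$. So the terms of least value of $B$ are exactly $B_0$. ∎

**Proof of Theorem B(1).** By Proposition 6.1 and (9), $B=(1+X)B_0$ with $X$ homogeneous and $\nu(X)>0$. So $B$ is invertible and $\beta$ is bijective.

Put $\Psi(Z)=B_0\varphi(Z)B_0^{-1}$. Then $\nu(\Psi(Z))\ge p\nu(Z)$. Starting from $W=1$, the iteration $W\mapsto\Psi(W)(1+X)^{-1}$ therefore converges. Its limit is a homogeneous matrix $W$ with
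$$\nu(W-1)>0,\qquad WB=B_0\varphi(W).$$
In the basis $E_b=\sum_{b'}W_{bb'}e'_{b'}$, the map $\beta$ is given by (6), and Teichmüller elements act as in (7).

The matrix $G_E$ of $g\in1+p\mathcal O_K$ in this basis satisfies
$$\nu(G_E-1)>0,\qquad G_E=g(B_0)B_0^{-1}\,\Psi(G_E).$$
The diagonal matrix in (7) satisfies the same two conditions. The difference $Z$ of the two matrices has $\nu(Z)>0$ and $\nu(Z)\ge p\nu(Z)$. Hence $Z=0$. ∎

## 7. Subrepresentations

**Proof of Theorem B(2).** Put $V'=V\cap\pi'$. Choose the basis of $V$ so that $(v_b)_{b\in\mathcal B'}$ is a basis of $V'$. For $b\notin\mathcal B'$ choose $e_b$ in the annihilator $\pi'^\perp$. Let $\mathrm{pr}:D\to\mathcal M(V')$ be the morphism that kills the $E_b$ with $b\notin\mathcal B'$. We claim that the $\Lambda$-module $N=\mathrm{pr}\,\iota(\pi'^\perp)$ is zero.

The space $\pi'^\perp$ is stable under $\Lambda$ and $\psi$. So by (4), each $x\in N$ satisfies
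$$\beta(x)=\sum_{0\le k\le(p-1)\mathbf 1}Y^k\otimes x_k\qquad\text{with }x_k\in N.$$
Suppose that $Y^nE_b$ occurs in $x$. By (6) and the bijectivity of $S$ on $V'$, some $x_k$ contains a monomial with exponent $n'$, where
$$n'_{j+1}=\lfloor(n_j+h_{b,j})/p\rfloor.$$
Since $0\le h_{b,j}\le p-2$, repeating this step leads to an exponent in $\{-1,0\}^f$. We can then multiply by a monomial of $\Lambda$ to reach the exponent $0$.

So if $N\ne0$, there are $e\in\pi'^\perp$ and $b\in\mathcal B'$ such that the $E_b$-coordinate of $\iota(e)$ has nonzero constant term. We may take $e$ to be an $H$-eigenvector of character $\chi_b^{-1}$.

Give $\sum x_{b'}e'_{b'}$ the valuation $\min(\deg x_{b'}+\theta_{b'})$. As $\nu(W-1)>0$, the same formula computes this valuation in the basis $(E_{b'})$. By Lemmas 3.1 and 3.2 and by (13),
$$\iota(e)\equiv\sum_{b'}\langle v_{b'},e\rangle e'_{b'}\equiv\sum_{b'}\langle v_{b'},e\rangle E_{b'}$$
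modulo elements of valuation greater than $\theta_b$. The constant term in question is therefore $\langle v_b,e\rangle=0$. This contradiction proves the claim.

By exactness of $D_A$ and continuity, $\mathrm{pr}$ factors through a surjection $D_A(\pi')\to\mathcal M(V')$. The source is generated by the images of the $e_b$ with $b\in\mathcal B'$, and the target is free of rank $\#\mathcal B'$. So this surjection is an isomorphism. ∎

## 8. Comparison with the Galois side

This section is a shortened form of the computation in [3, §3.9]. We include it to show that it needs no bound involving $f$.

**Proof of Theorem B(3).** By (H3), the pair $(V,S)$ is a direct sum of $r$ isomorphic pairs in which every $V_J$ is a line. So it suffices to compute $\mathcal M(V)$ when $r=1$. Then (6) reads
$$\varphi(E_J)=\mu_JY^{-h_{\delta J}}E_{\delta J},$$
where the product of the constants $\mu_J$ along the orbit of $J$ is $c_J^{-1}$.

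We have $\bar\rho^\vee(1)\cong\bar\rho\otimes(\det\bar\rho)^{-1}\omega$, with $\omega$ the mod $p$ cyclotomic character. The results of [3, §§2.2, 2.9] involve no genericity assumption. As spelled out in [3, §3.9], they give a basis $(P_J)$ of $D_A^\otimes(\bar\rho^\vee(1))$ with the following properties.

* Teichmüller elements act on $P_J$ by $\chi_\emptyset^{-1}$.
* The group $1+p\mathcal O_K$ acts on $P_J$ by scalars in $1+A_{\ge1}$.
* $\varphi(P_J)=\det\bar\rho(p)^{-1}\,\mu'_J\,Y^{-1_J(0)R_0\ell_0}P_{\delta J}$.

For irreducible $\bar\rho$, the constant $\mu'_J$ is $-\det\bar\rho(p)$ if $0\in J$, and $1$ otherwise. For reducible $\bar\rho$, it is $\lambda_0$ if $0\in J$, and $\lambda_1$ otherwise.

In an orbit of length $d$, the number of sets containing $0$ is $d/2$ in the irreducible case and $\#J\,d/f$ in the reducible case. So the product of the constants $\det\bar\rho(p)^{-1}\mu'_J$ along the orbit is also $c_J^{-1}$.

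It remains to match the exponents. The table gives
$$p\delta w_J+h_{\delta J}-w_{\delta J}=\sum_{l\in J}(r_l+1)\ell_l.\tag{17}$$
To check this, note that in both columns $h-w$ equals $0,\ p-1-r_j,\ 0,\ -(r_j+1)$ for the four types in order. Let $(x,y)$ be the type of $J$ at $j+1$. The type of $\delta J$ at $j$ is $(x,y)$ if $j+1$ is ordinary, and $(1-x,1-y)$ if $j+1$ is special. In every case the $j$-th coordinate of the left side of (17) is
$$p(r_{j+1}+1)1_J(j+1)-(r_j+1)1_J(j),$$
as required.

Put $R_l=\sum_{j=l}^{f-1}p^{j-l}(r_j+1)$ and $n_J=-\sum_{l=1}^{f-1}1_J(l-1)R_l\ell_l\in L$. Since $R_l=r_l+1+pR_{l+1}$ and $\delta\ell_l=\ell_{l-1}$,
$$p\delta n_J-\sum_{l\in J}(r_l+1)\ell_l=-\sum_{l\in J}R_l\ell_l=n_{\delta J}-1_J(0)R_0\ell_0.\tag{18}$$
Set $Q_J=Y^{n_J-w_J}E_J$. It has character $\chi_\emptyset^{-1}$, and (17) and (18) give
$$\varphi(Q_J)=\mu_JY^{-1_J(0)R_0\ell_0}Q_{\delta J}.$$
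The products of the constants along each orbit agree on the two sides. So, after rescaling the $Q_J$ by elements of $\mathbb F^\times$, the map $P_J\mapsto Q_J$ commutes with $\varphi$ and with Teichmüller elements.

An element $g\in1+p\mathcal O_K$ acts on $P_J$ and on $Q_J$ by scalars in $1+A_{\ge1}$. The ratios $z_J$ of these scalars satisfy $z_{\delta J}=\varphi(z_J)$. Hence $z_J=\varphi^d(z_J)$, which forces $z_J=1$. ∎

## 9. Proof of Theorem A

Take $\bar\rho=\bar r_v^\vee$, twisted into the form (1). The three hypotheses are known results. Unlike the results on $(\varphi,\Gamma)$-modules in the same papers, the statements used here have genericity bounds independent of $f$.

**(H1)** is proved in [1, §8.4] for 12-generic $\bar\rho$.

**(H2)** follows from [4, Thm. 2.1.2]. The hypotheses of that theorem are verified for 12-generic $\bar\rho$ in [1, §8.4] and [4, §2.6]. It gives an $H$-equivariant isomorphism of graded modules
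$$\mathrm{gr}(\pi^\vee)\cong\Big(\bigoplus_\chi\chi^{-1}\otimes\mathbb F[y_j,z_j:j\in\mathbb Z/f]/\mathfrak a(\chi)\Big)^{\oplus r},$$
where $\chi$ runs over the characters of $D_0(\bar\rho)^{I_1}$. The ideal $\mathfrak a(\chi)$ has one generator from $\{y_j,z_j,y_jz_j\}$ for each $j$. It contains no $y_j$ exactly when $\chi$ is one of the $\chi_J$ [2, §3.3.1].

Thus each summand with $\chi\notin\{\chi_J\}$ is killed by some $y_j$. In the other summands, $\sum_j\ker(y_j)$ is the ideal generated by the $z_j$, and the quotient is $\mathbb F[y_0,\dots,y_{f-1}]$. This is (H2).

**(H3)** follows from the isomorphism of diagrams
$$(\pi^{I_1}\hookrightarrow\pi^{K_1})\cong D(\bar\rho)^{\oplus r},$$
where $D(\bar\rho)$ is the diagram of Dotto–Le. For $r=1$ this is [7]. For general $r$ it is [2, Thm. 3.4.1.1], which is written for unitary groups; for its use with Shimura curves see [5, §1.2]. The constants of $D(\bar\rho)$ are computed in [7]. They are translated into the eigenvalue of $S^d$, denoted $\lambda_\sigma$, in [3, §3.4], and that eigenvalue is $(-1)^{d(f-1)}c_J$.

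Theorem B(3) now gives $D_A(\pi)\cong D_A^\otimes(\bar r_v(1))^{\oplus r}$. ∎
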